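\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\MO}{\mathcal M(\Omega)}
\newcommand{\ow}{\overline\omega}
\newcommand{\uw}{\underline\omega}
\newcommand{\os}{\overline s}
\newcommand{\us}{\underline s}
\newcommand{\Per}{{\rm Per}}
\newcommand{\binf}{{\bar\infty}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A criterion for the large deviation principle]{A necessary and sufficient condition for the large deviation principle on countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the level-2 Large Deviation Principle holds on a countable Markov shift, for empirical means, weighted periodic points and iterated pre-images. Neither finite irreducibility nor a Gibbs state in the sense of Bowen is assumed. For equilibrium states of potentials with summable variations, the principle holds, with any rate function at all, if and only if the pressure at infinity is $-\infty$. After a point at infinity is added it always holds for these measures, and the rate function is explicit. For Bowen's Gibbs states it holds with no assumption on the transition matrix.
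\end{abstract}

\maketitle

\section{Introduction}

Let $\{\theta_n\}$ be Borel probability measures on a metrizable space $\mathcal X$, and let $I\colon\mathcal X\to[0,\infty]$ be lower semi-continuous. The {\it Large Deviation Principle} (LDP) with {\it rate function} $I$ is the statement that
\[
\liminf_{n\to\infty}\frac1n\log\theta_n(\mathcal G)\geq-\inf_{\mathcal G}I
\quad\text{and}\quad
\limsup_{n\to\infty}\frac1n\log\theta_n(\mathcal K)\leq-\inf_{\mathcal K}I
\]
for all open $\mathcal G$ and all closed $\mathcal K$. In the {\it weak LDP} the second inequality is required for compact $\mathcal K$ only. We call $I$ {\it good} if its sublevel sets are compact. We call $\{\theta_n\}$ {\it exponentially tight} if for each $L$ some compact set $\mathcal K$ satisfies $\limsup(1/n)\log\theta_n(\mathcal K^c)\leq-L$.

Takahasi \cite{Tak19} proved the level-2 LDP for countable Markov shifts under two hypotheses: the shift is finitely irreducible (finitely primitive, for periodic points and pre-images), and the potential has a Gibbs state in the sense of Bowen. These hypotheses are restrictive \cite{Sar03}; both fail on the renewal shift, for example. In this paper we replace them by a condition which is necessary and sufficient, and we describe what happens when that condition fails.

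Let $S=\{0,1,2,\ldots\}$, and let $A$ be an $S\times S$ matrix of zeros and ones without zero rows. The shift $\sigma$ acts on
\[
X=\{x=(x_i)_{i\geq0}\colon x_i\in S,\ A_{x_ix_{i+1}}=1\text{ for all }i\}.
\]
A {\it path of length} $|w|=n\geq0$ is a string $w=w_0\cdots w_n$ with $A_{w_iw_{i+1}}=1$ for $i<n$. Thus length counts edges. Let $[w]\subset X$ be the corresponding cylinder, and for a set $V$ of paths or symbols put $[V]=\bigcup_{w\in V}[w]$. We write $W^n$ for the set of paths of length $n$, and $W^n(F)$ for those with both ends in $F\subset S$. The letter $F$ always denotes a finite set, and $F_N=\{0,\ldots,N\}$. We say $a$ {\it leads to} $b$ if there is a path from $a$ to $b$. The shift is {\it transitive} if every symbol leads to every symbol, and {\it mixing} if any two symbols are joined by paths of all large lengths.

Put $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$. We call a Borel function $\phi\colon X\to\mathbb R$ {\it tempered} if the numbers
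\[
D_n=\sup_{w\in W^n}\sup_{x,y\in[w]}\bigl(S_n\phi(x)-S_n\phi(y)\bigr)
\]
are finite and $D_n=o(n)$. Potentials with summable variations ($\sum_{n\geq2}{\rm var}_n\phi<\infty$) are tempered, and so are uniformly continuous ones with ${\rm var}_2\phi<\infty$. We do not assume $\phi$ is bounded on either side. Its {\it pressure} is
\[
P(\phi)=\sup_F\limsup_{n\to\infty}\frac1n\log\sum_{w\in W^n(F)}\sup_{[w]}\exp S_n\phi .
\]
For transitive $X$ this is the Gurevich pressure.

A Borel probability measure $m$ on $X$ is a {\it generalized Gibbs state} for a Borel function $\phi$ if there are $P\in\mathbb R$, functions $\alpha,\beta\colon S\to(0,\infty)$ and numbers $c_n\geq1$ with $\log c_n=o(n)$ such that
\begin{equation}\label{gibbs}
c_n^{-1}\leq\frac{m[x_0\cdots x_n]}{\alpha(x_0)\beta(x_n)\exp(S_n\phi(x)-nP)}\leq c_n
\qquad(n\geq0,\ x\in X).
\end{equation}
This forces $\phi$ to be tempered. The definition covers three classes of measures.
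\begin{itemize}
\item[-] {\it Gibbs states in the sense of Bowen.} By definition, $m[x_0\cdots x_{n-1}]$ agrees with $\exp(S_n\phi(x)-nP)$ up to a uniformly bounded factor. Take $\alpha=1$ and $\beta(a)=m[a]$.
\item[-] {\it Equilibrium states.} Let $X$ be mixing and let $\phi$ be positive recurrent with summable variations. By Sarig's theorem \cite{Sar99,Sar15}, the transfer operator has an eigenmeasure $\nu$, finite and positive on cylinders, and an eigenfunction $h>0$ with ${\rm var}_1\log h<\infty$, both for the eigenvalue $e^{P(\phi)}$, and $m=h\nu$ is an invariant probability measure. Take $\alpha(a)=\sup_{[a]}h$ and $\beta(a)=\nu[a]$. If $\phi$ has summable variations, $\sup\phi<\infty$ and $P(\phi)<\infty$, then any equilibrium state for $\phi$ is of this form \cite{BS03}.
\item[-] {\it Markov chains} on $S$ with a positive initial law $\alpha$. Take $\beta=1$, $P=0$, and let $\phi(x)$ be the logarithm of the transition probability from $x_0$ to $x_1$.
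\end{itemize}

Let $\M$ be the space of Borel probability measures on $X$ with the weak*-topology, and put $\delta_x^n=(1/n)\sum_{i<n}\delta_{\sigma^ix}$. As in \cite{Tak19}, we study the following measures on $\M$.

\smallskip
\noindent 1. (Empirical means). $\xi_n$ is the law of $\delta_x^n$ under $m$.

\noindent 2. (Weighted periodic points). For a countable set $A_n\subset X$ put
\begin{equation}\label{weighted}
Z_n=\sum_{x\in A_n}e^{S_n\phi(x)},\qquad m_n=\frac1{Z_n}\sum_{x\in A_n}e^{S_n\phi(x)}\delta_x .
\end{equation}
The law of $\delta^n_x$ under $m_n$ is denoted by $\eta_n$ if $A_n=\Per_n=\{x\colon\sigma^nx=x\}$, and by $\eta_{a,n}$ if $A_n=[a]\cap\Per_n$.

\noindent 3. (Weighted iterated pre-images). Given $y\in X$, the same law is denoted by $\zeta_{y,n}$ if $A_n=\sigma^{-n}y$, and by $\zeta_{a,y,n}$ if $A_n=[a]\cap\sigma^{-n}y$.
\smallskip

We regard $X$ as a subspace of the compact space $\Omega=(S\cup\{\infty\})^{\{0,1,\ldots\}}$, and write $\binf=(\infty,\infty,\ldots)$. Then $\M$ is a topological subspace of the compact metrizable space $\MO$ of Borel probability measures on $\Omega$. A function $\psi$ on $\Omega$ is {\it local, with scope $(F,r)$,} if it depends only on $x_0,\ldots,x_r$ and does not distinguish between symbols outside $F$, including $\infty$. Local functions are dense in $C(\Omega)$.

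A $\sigma$-invariant $\mu\in\M$ is {\it ordered} if, of any two symbols whose cylinders have positive measure, one leads to the other. For transitive $X$ this is automatic. Define
\begin{equation}\label{rate}
I(\mu)=\begin{cases}\sup\left\{\int\psi\, d\mu\colon\psi\text{ local},\ P(\phi+\psi)\leq P\right\}&\text{if $\mu$ is invariant and ordered,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Here $P$ is the constant in \eqref{gibbs} when we deal with $\xi_n$, and $P=P(\phi)$ otherwise. Let $\M_\phi(\sigma)$ be the set of invariant $\mu\in\M$ with $\phi\in L^1(\mu)$, and let $h(\mu)$ be the entropy. In each of the three theorems below, the conclusion includes the formula
\begin{equation}\label{free}
I(\mu)=P-h(\mu)-\int\phi\, d\mu\quad\text{for every ordered }\mu\in\M_\phi(\sigma).
\end{equation}

\begin{theorema}
Let $X$ be any countable Markov shift and $m$ a generalized Gibbs state. Then $\{\xi_n\}$ satisfies the weak LDP with rate function $I$, and the following are equivalent:
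\begin{itemize}
\item[(i)] $\{\xi_n\}$ satisfies the LDP with the rate function $I$, and $I$ is good;
\item[(ii)] $\{\xi_n\}$ is exponentially tight;
\item[(iii)] $\displaystyle\lim_{N\to\infty}\limsup_{n\to\infty}\frac1n\log m\{x\colon x_i>N\text{ for }1\leq i\leq n\}=-\infty$.
\end{itemize}
If $X$ is transitive, or if the set of periodic points is $m$-null, they are also equivalent to:
\begin{itemize}
\item[(iv)] $\{\xi_n\}$ satisfies the LDP with some rate function, good or not.
\end{itemize}
\end{theorema}

\begin{theoremb}
Let $X$ be mixing and $\phi$ tempered with $P(\phi)<\infty$. Let $\{\theta_n\}$ be one of $\{\eta_n\}$, $\{\eta_{a,n}\}$, $\{\zeta_{y,n}\}$, $\{\zeta_{a,y,n}\}$, and assume it is defined, that is, $Z_n<\infty$, for large $n$. Then (i), (ii) and (iv) for $\{\theta_n\}$ are each equivalent to
\begin{itemize}
\item[(iii$'$)] $\displaystyle\lim_{N\to\infty}\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log\theta_n\{\mu\colon\mu[F_N]<\epsilon\}=-\infty$.
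\end{itemize}
\end{theoremb}

For invariant states, and for the two sequences with an initial condition, the criterion can be read off from the potential. The {\it pressure at infinity} \cite{RS22,Vel24} is
\[
P_\infty(\phi)=\sup\limsup_{j\to\infty}\left(h(\mu_j)+\int\phi\,d\mu_j\right).
\]
The supremum is over the sequences in $\M_\phi(\sigma)$ with $\mu_j[a]\to0$ for all $a\in S$, and it is $-\infty$ if there is no such sequence.

\begin{theoremc}
Assume either that $X$ is transitive, $m$ is a $\sigma$-invariant generalized Gibbs state for $\phi$ and $\theta_n=\xi_n$; or that $X$ is mixing, $\phi$ is tempered with $P(\phi)<\infty$ and $\theta_n$ is $\eta_{a,n}$ or $\zeta_{a,y,n}$. Then $P=P(\phi)$, and the following hold.
\begin{itemize}
\item[(a)] $\{\theta_n\}$ satisfies the LDP on $\M$ if and only if $P_\infty(\phi)=-\infty$.
\item[(b)] $\{\theta_n\}$ always satisfies the LDP on $\MO$. The rate function $J$ is convex, and is given by
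\[
J(\lambda\mu+(1-\lambda)\delta_\binf)=\lambda I(\mu)+(1-\lambda)\bigl(P(\phi)-P_\infty(\phi)\bigr)\qquad(\mu\in\M,\ 0\leq\lambda\leq1),
\]
where $0\cdot\infty=0$, and by $J=\infty$ at all other measures.
\end{itemize}
\end{theoremc}

In particular, strong positive recurrence, which in these terms reads $P_\infty(\phi)<P(\phi)$, does not suffice for the LDP on $\M$. Examples in \S\ref{examples} show that the extra assumption for (iv) in Theorem A cannot be dropped, and that both (a) and (b) in Theorem C can fail if $m$ is not invariant.

Closest to Theorem C is the work of Iommi, Riquelme and Velozo \cite{IRV26}. For potentials with summable variations they prove the upper bound for $\{\eta_{a,n}\}$ on the compactification, with a Legendre transform as the rate function. They obtain \eqref{free} when $\sup\phi<\infty$ and $P(t\phi)<\infty$ for some $t<1$. Theorem C(b) adds the lower bound, evaluates the rate function without these assumptions, and covers pre-images and the equilibrium state itself. Iommi, Jordan and Velozo \cite{IJV26} prove level-1 asymptotics for equilibrium states of suspension flows, for orbit segments that begin and end over a fixed finite set of symbols. For weighted periodic points without Gibbs states, Takahasi \cite{Tak23} gave a sufficient condition for the level-2 LDP in terms of inducing. The lower semi-continuity of $J$ corresponds to an inequality of Velozo \cite{Vel24}, which extends \cite{ITV22} and is proved there under an additional hypothesis on $\phi$ or on the sequence of measures.

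For Markov chains the subject goes back to Donsker and Varadhan \cite{DV}. The weak LDP for arbitrary chains on countable sets is due to Daures \cite{Dau25}, whose admissible measures are the counterpart of our ordered ones. Chains for which the full LDP fails are given in \cite{BJV91}, and condition (iii) is akin to Wu's hyper-exponential recurrence \cite{Wu01}. Fatras \cite{Fat26} proves a compactified LDP for nearest-neighbour walks on $\mathbb Z$.

We give two applications. The first removes finite irreducibility and finite primitiveness from the three theorems of \cite{Tak19}.

\begin{cor}\label{cor1}
Let $m$ be a Gibbs state in the sense of Bowen on any countable Markov shift. Then $\{\xi_n\}$ satisfies the LDP with the good rate function $I$. If $X$ is mixing, so do the four sequences of Theorem B.
\end{cor}

The second applies, for instance, to the frequency of a given word under an equilibrium state. It puts no restriction on the orbits and does not need strong positive recurrence.

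\begin{cor}\label{cor2}
Let $X$ be mixing, $m$ an invariant generalized Gibbs state for $\phi$, and $\psi\in C(\Omega)$. Then the laws of $S_n\psi/n$ under $m$ satisfy the LDP on $\mathbb R$ with rate function $z\mapsto\sup_{t\in\mathbb R}\bigl(tz-P(\phi+t\psi)+P(\phi)\bigr)$.
\end{cor}

Section 2 introduces a relative entropy, built from a superharmonic function on the graph. In \S3 we prove the lower bound by permuting blocks whose ends lie in a finite set. This is a variant of the Ruelle--Lanford method (cf.\ \cite{CJPS19,Dau25}), and it needs no approximation by ergodic measures. In \S4 we prove an upper bound on all of $\MO$ by isolating long excursions from a finite set, as is done in the study of entropy at infinity (cf.\ \cite{ITV22}). Necessity is proved in \S5. The reason for it is that the empirical measures of a large family of escaping orbits form a closed set, on which $I$ sees the weight of each orbit but not their number.

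\section{Preliminaries}

From now on we are in one of two situations, and $\theta_n$ is the law of $\delta_x^n$ under $m_n$.
\begin{itemize}
\item[(G)] $m$ is a generalized Gibbs state for $\phi$, and $m_n=m$.
\item[(W)] The hypotheses of Theorem B hold, and $m_n$ is given by \eqref{weighted}.
\end{itemize}
In (W) we call the sequence {\it pinned} if it is $\{\eta_{a,n}\}$ or $\{\zeta_{a,y,n}\}$; otherwise we put $a=0$. We put $a'=a$ for periodic points and $a'=y_0$ for pre-images. The cylinder of a path of length $n$ contains at most one point of $A_n$, and it contains exactly one if the path goes from $a$ to $a'$.

Subtracting a constant from $\phi$, {\it we assume $P=0$}. The letter $C$ denotes constants which do not depend on the lengths of the paths involved.

\subsection{Weights of paths}
If a path $v$ ends where $w$ begins, $vw$ is the joined path, of length $|v|+|w|$. For $w\in W^n$ and local $\psi$ put
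\[
\ow_\psi(w)=\sup_{[w]}e^{S_n(\phi+\psi)},\qquad\ow=\ow_0,\qquad\uw(w)=\inf_{[w]}e^{S_n\phi}.
\]
These numbers are positive and finite, and
\begin{equation}\label{mult}
\ow_\psi(vw)\leq\ow_\psi(v)\ow_\psi(w),\qquad\uw(vw)\geq\uw(v)\uw(w),\qquad\ow(w)\leq e^{D_{|w|}}\uw(w).
\end{equation}
Put $Q_n(F,\psi)=\sum_{w\in W^n(F)}\ow_\psi(w)$ and $P_F(\psi)=\limsup(1/n)\log Q_n(F,\psi)$, so that $P(\phi+\psi)=\sup_FP_F(\psi)$.

Let $T_n(b,c)$ be the sum of $\uw$ over the paths of length $n$ from $b$ to $c$. By \eqref{mult} we have $T_{n+k}(b,d)\geq T_n(b,c)T_k(c,d)$. Hence for transitive $X$ and all $b,c$,
\begin{equation}\label{gur}
P(\phi)=\limsup_{n\to\infty}\frac1n\log T_n(b,c)=\sup_{n\geq1}\frac1n\log T_n(b,b).
\end{equation}
For mixing $X$ the upper limit is a limit, by Fekete's lemma. So in (W) we always have $\log Z_n\geq-o(n)$, and $\log Z_n=o(n)$ for pinned sequences.

In case (W), the next lemma adapts the classical construction of subinvariant vectors \cite{VJ67}.

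\begin{lemma}\label{harm}
There are a function $u\colon S\to(0,\infty)$ and a non-decreasing sequence $\gamma_n=o(n)$ with $\gamma_n\geq D_n$ such that
\begin{equation}\label{super}
\sum_{w\in W^n,\,w_0=b}\ow(w)u(w_n)\leq e^{\gamma_n}u(b)\qquad(b\in S,\ n\geq0).
\end{equation}
\end{lemma}

\begin{proof}
In (G) take $u=\beta$. By \eqref{gibbs} the left side is at most $c_nm[b]/\alpha(b)\leq c_nc_0\beta(b)$.

In (W), for $0<z\leq1$ put $u_z(b)=\sum_{n\geq0}e^{-zn}T_n(b,0)$. By \eqref{gur}, $T_n(0,0)\leq1$ for all $n$. Hence $T_n(b,0)$ is bounded in $n$, and $0<u_z(b)<\infty$. Supermultiplicativity gives
\[
e^{-zn}\sum_{c\in S}T_n(b,c)u_z(c)\leq u_z(b).
\]
Applied to a path from $b$ to $0$ and to one from $0$ to $b$, this shows that $u_z(b)/u_z(0)$ stays away from $0$ and $\infty$ as $z\to0$. Let $u(b)$ be the lower limit of this ratio. Fatou's lemma gives $\sum_cT_n(b,c)u(c)\leq u(b)$, and \eqref{mult} finishes the proof.
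\end{proof}

It follows that
\begin{equation}\label{Qbound}
Q_n(F,0)\leq Ce^{\gamma_n}\quad\text{for each }F .
\end{equation}
Thus $P(\phi)\leq0$, $I\geq0$, and every $Q_n(F,\psi)$ is finite. If $m$ is invariant in (G), then Poincar\'e recurrence and the Borel--Cantelli lemma give $\sum_nm([b]\cap\sigma^{-n}[b])=\infty$. By \eqref{gibbs} we then have $P(\phi)=0$.

\subsection{Normalizing factors}
Call the sequence {\it normalized} if we are in (G), or if we are in (W) and $\log Z_n=o(n)$.

\begin{lemma}\label{normal}
In {\rm(W)}, the sequence is normalized if it satisfies (iii$'$) or (iv).
\end{lemma}

\begin{proof}
We claim that there is $\tau\in(0,1)$ with the following property: for each $\epsilon>0$ there is $F\ni a'$ such that $m_n\{x\colon\delta^n_x[F]\geq\tau\}\geq e^{-\epsilon n}$ for large $n$. This is clear under (iii$'$). Under (iv), the upper bound for the closed set $\M$ shows that the rate function is less than $\epsilon$ at some $\mu$. Choose $F$ with $\mu[F]>1/2$ and apply the lower bound to the open set $\{\nu\colon\nu[F]>1/2\}$. So the claim holds with $\tau=1/2$.

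Only the two unpinned sequences need attention. A periodic orbit which visits $[F]$ can be started there. So for $A_n=\Per_n$ we get $Z_n\leq e^{\epsilon n}nQ_n(F,0)$, and \eqref{Qbound} applies.

Let $A_n=\sigma^{-n}y$. Choose $\ell$ such that $Z_j<\infty$ for $j\geq\ell$ and each symbol in $F$ is joined to $y_0$ by a path of length $\ell$. The paths of length $s$ which end in $F$ then have total weight $\ow$ at most $Ce^{\gamma_s}Z_{s+\ell}$. If $\delta_x^n[F]\geq\tau$, then $x_s\in F$ for some $s\leq(1-\tau)n$. Cutting at time $s$ and using \eqref{Qbound}, we obtain for large $n$
\[
\log Z_n\leq2\epsilon n+\max\{\log Z_j\colon\ell\leq j\leq(1-\tau)n+\ell\}.
\]
By induction, $\log Z_n\leq C+3\epsilon n/\tau$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Relative entropy}
For $k\geq1$ and $w\in W^k$ put $p(w)=e^{-\gamma_k}\ow(w)u(w_k)/u(w_0)$. By \eqref{super}, the sum of $p$ over the paths of length $k$ from a given symbol is at most $1$. For invariant $\mu\in\M$ define
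\[
H_k(\mu)=\sum_{w\in W^k}\mu[w]\log\frac{\mu[w]}{\mu[w_0]p(w)},
\]
omitting the terms with $\mu[w]=0$. Each term is at least $\mu[w]-\mu[w_0]p(w)$. Hence $H_k(\mu)\in[0,\infty]$, and the negative terms add up to at least $-1$.

The following is a form of the Donsker--Varadhan estimate \cite{DV}.

\begin{lemma}\label{tilt}
Let $g$ be a local function of $x_0,\ldots,x_k$ such that $\sum_{w\in W^k,\,w_0=b}p(w)e^{g(w)}\leq1$ for all $b\in S$. Then $P(\phi+g/k)\leq\gamma_k/k$.
\end{lemma}

\begin{proof}
By convexity, $e^{S_ng/k}\leq(1/k)\sum_{j<k}e^{G_j}$, where $G_j$ is the sum of $g\circ\sigma^i$ over $0\leq i<n$ with $i\equiv j\bmod k$. Fix $j$, and cut $v\in W^n(F)$ at the times $j,j+k,j+2k,\ldots$. This gives at most $n/k$ blocks of length $k$, and two end pieces shorter than $k$. Up to one bounded term, $G_j$ is the sum of $g$ over the blocks.

Insert the factor $u(v_n)/\min_Fu\geq1$, apply \eqref{mult}, and sum over the pieces from last to first. For the end pieces use \eqref{super}. For the blocks use the hypothesis, in the form
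\[
\sum_{w\in W^k,\,w_0=b}\ow(w)e^{g(w)}u(w_k)\leq e^{\gamma_k}u(b).
\]
The result is $Q_n(F,g/k)\leq Ce^{\gamma_kn/k}$.
\end{proof}

\begin{lemma}\label{dual}
For every invariant $\mu\in\M$ we have $I(\mu)\geq\limsup_kH_k(\mu)/k$.
\end{lemma}

\begin{proof}
Let $V\subset W^k$ be a finite set of paths with $\mu[w]>0$. Let $g$ equal $\log\frac{\mu[w]}{2\mu[w_0]p(w)}$ on the cylinder of each $w\in V$, and $-\log2$ elsewhere. This is a local function to which Lemma \ref{tilt} applies, so $(g-\gamma_k)/k$ is allowed in \eqref{rate}. Letting $V$ increase, we get $I(\mu)\geq(H_k(\mu)-\log2-\gamma_k)/k$.
\end{proof}

\begin{lemma}\label{entropy}
If $\mu\in\M_\phi(\sigma)$, then $h(\mu)<\infty$ and $H_k(\mu)/k\to-h(\mu)-\int\phi\,d\mu$.
\end{lemma}

\begin{proof}
Put $U(x)=\log u(x_0)$ and $B=U-U\circ\sigma^k$. The non-negative function $f(x)=-\log p(x_0\cdots x_k)$ differs from $B-S_k\phi$ by at most $\gamma_k$. So $B^-$ is integrable. Let $B_N$ be defined like $B$, with $U$ truncated to $[-N,N]$. Then $\int B_Nd\mu=0$ and $B_N^\pm\uparrow B^\pm$. Hence $B$ is integrable with integral zero, and $\int fd\mu=-k\int\phi\,d\mu+o(k)$.

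Write $H(\cdot\,|\,\cdot)$ for conditional Shannon entropy under $\mu$. Since $0\leq H_k(\mu)=\int fd\mu-H(x_1,\ldots,x_k|x_0)$, these conditional entropies are finite and $O(k)$. It remains to show that $H(x_1,\ldots,x_k|x_0)/k\to h(\mu)$.

Put $x_i^N=\min\{x_i,N\}$, and let $h_N$ be the entropy rate of the process $(x_i^N)_i$. Then $h_N\uparrow h(\mu)$. By the chain rule,
\[
H(x_1,\ldots,x_k|x_0)\leq H(x_1^N,\ldots,x_k^N)+kH(x_1|x_1^N,x_0),
\]
and $H(x_1|x_1^N,x_0)=H(x_1|x_0)-H(x_1^N|x_0)\to0$ as $N\to\infty$. So the upper limit is at most $h(\mu)$. In the other direction, conditioning on $x_0^M$ gives
\[
H(x_1^N,\ldots,x_k^N)\leq\log(M+1)+H(x_1,\ldots,x_k|x_0)+k\,\mu\{x_0\geq M\}\log(N+1).
\]
Divide by $k$, and let $k$, $M$ and $N$ tend to infinity in this order.
\end{proof}

\subsection{Local rates}
For $\nu\in\MO$ put
\[
\us(\nu)=\inf_{\mathcal U}\liminf_{n\to\infty}\frac1n\log\theta_n(\mathcal U),\qquad
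\os(\nu)=\inf_{\mathcal U}\limsup_{n\to\infty}\frac1n\log\theta_n(\mathcal U),
\]
where $\mathcal U$ runs over the open neighborhoods of $\nu$ in $\MO$. We use three standard facts.
\begin{itemize}
\item[(F1)] If $\us=\os$ on $\M$ (resp.\ on $\MO$), then the weak LDP holds on that space with rate function $-\os$ \cite[Theorem 4.1.11]{DZ98}.
\item[(F2)] If the LDP holds on one of these spaces, then its rate function equals $-\us=-\os$ there \cite[Theorem 4.1.18]{DZ98}.
\item[(F3)] A sequence of probability measures on a Polish space which satisfies the LDP with a good rate function is exponentially tight \cite{LS87}, \cite[Exercise 4.1.10]{DZ98}.
\end{itemize}

\section{Large deviations lower bound}

In this section and the next, the sequence is assumed to be normalized.

\subsection{Key lower bound}

\begin{prop}\label{lower}
Let $\mu\in\M$ be invariant and ordered, $\mathcal U\subset\MO$ an open neighborhood of $\mu$, and $L>\liminf_kH_k(\mu)/k$. There are a finite set $F'\subset S$ and, for all large $n$, finite sets $\mathcal V_n\subset W^n(F')$ such that
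\[
\delta_x^n\in\mathcal U\ \text{ for all }x\in[\mathcal V_n],\qquad\sum_{v\in\mathcal V_n}\uw(v)\geq e^{-Ln}.
\]
If $X$ is transitive, the first symbol of these paths can be prescribed. If $X$ is mixing, the last symbol can be prescribed as well.
\end{prop}

\begin{proof}
Choose $r\geq0$, finitely many local functions $\psi_i$ of $x_0,\ldots,x_r$ with $|\psi_i|\leq1$, and $\epsilon\in(0,1/4)$, such that
\[
\mathcal U\supset\Bigl\{\nu\colon\Bigl|\int\psi_id\nu-\int\psi_id\mu\Bigr|<5\epsilon\text{ for all }i\Bigr\},\qquad(1-2\epsilon)L>\liminf_{k\to\infty}\frac{H_k(\mu)}k.
\]
Choose $F$ with $\mu[F]>1-\epsilon$ and $\mu[b]>0$ for all $b\in F$. Whenever $b,c\in F$ and $b$ leads to $c$, fix a path from $b$ to $c$ and call it a {\it connector}. Let $\ell$ be the largest length of a connector. We fix a large $k$ along a subsequence realizing the lower limit. In this proof $C$ does not depend on $k$.
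\smallskip

\noindent{\it Step 1. (Construction).}
Since $\mu([F]\cap\sigma^{-k}[F])>1-2\epsilon$, there is a finite set $V\subset W^k(F)$ of paths of positive measure with $\mu[V]>1-2\epsilon$. Call its elements {\it blocks}, and put $\rho(w)=\mu[w]/\mu[V]$. By Poincar\'e recurrence, the last symbol of each block leads to its first symbol. Group the blocks according to the pair $(w_0,w_k)$. As $\mu$ is ordered, the groups can be arranged so that the first symbol of each group leads to the first symbol of the next.

For large $K$, consider all lists which contain each block $w$ exactly $\lfloor K\rho(w)\rfloor$ times, with the groups appearing one after another in the chosen order. There are at most $(\#F)^2$ groups. By Stirling's formula, the number of lists is at least
\[
\exp\Bigl(-K\sum_{w\in V}\rho(w)\log\rho(w)-2K\log\#F+o(K)\Bigr).
\]
Join consecutive blocks of a list by connectors. All lists use the same connectors at the same positions. So we obtain distinct paths with common ends and a common length $n(K)$. Moreover $kK-O(1)\leq n(K)\leq(k+\ell)K$, and $n(K+1)-n(K)$ is bounded.

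Fix a constant $n_0$. Given $n$, take the largest $K$ with $n(K)\leq n-n_0$. Extend all our paths to length exactly $n$ in the same way, using end pieces from a finite collection independent of $n$. If $n_0$ is large enough, the end pieces can be chosen to produce the prescribed symbols in the transitive and mixing cases. This defines $\mathcal V_n$ and $F'$, and we have $n/(k+\ell)-O(1)\leq K\leq n/k+O(1)$.
\smallskip

\noindent{\it Step 2. (Empirical measures).}
The blocks fill all but a fraction $\ell/k+o(1)$ of the time. On the cylinder of a block, $S_k\psi_i$ oscillates by at most $2r$. The average of $S_k\psi_i/k$ under $\mu(\cdot\,|[V])$ is within $4\epsilon$ of $\int\psi_id\mu$. Hence for $x\in[\mathcal V_n]$,
\[
\Bigl|\frac1nS_n\psi_i(x)-\int\psi_id\mu\Bigr|\leq4\epsilon+\frac{4r+2\ell}k+o(1).
\]
This is less than $5\epsilon$ if $k$, and then $n$, are large.
\smallskip

\noindent{\it Step 3. (Weights).}
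For a block $w$ we have $\uw(w)\geq p(w)u(w_0)/u(w_k)\geq p(w)/C$, because $\gamma_k\geq D_k$. Also $\rho(w)\leq2\mu[w]/\mu[w_0]$. The terms of $H_k(\mu)$ with $w\notin V$ add up to at least $-1$. Therefore
\[
\sum_{w\in V}\rho(w)\log\frac{\rho(w)}{\uw(w)}\leq\frac{H_k(\mu)+1}{1-2\epsilon}+C .
\]
Each connector has weight $\uw\geq1/C$. By \eqref{mult} and the count in Step 1,
\[
\log\sum_{v\in\mathcal V_n}\uw(v)\geq-K\Bigl(\frac{H_k(\mu)+1}{1-2\epsilon}+C\Bigr)+o(K).
\]
The right side exceeds $-Ln$ if $k$, and then $n$, are large.
\end{proof}

\subsection{End of proof of the lower bound}
We have
\begin{equation}\label{transfer}
m_n[v]\geq e^{-o(n)}\uw(v),
\end{equation}
uniformly over $v\in W^n(F')$ for fixed $F'$ in (G), and uniformly over the paths $v\in W^n$ from $a$ to $a'$ in (W). This follows from \eqref{gibbs} and from $\log Z_n=o(n)$ respectively. Proposition \ref{lower} and Lemma \ref{dual} now give, for every invariant ordered $\mu$,
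\begin{equation}\label{low}
\us(\mu)\geq-\liminf_{k\to\infty}\frac{H_k(\mu)}k\geq-\limsup_{k\to\infty}\frac{H_k(\mu)}k\geq-I(\mu).
\end{equation}

\section{Large deviations upper bound}

\subsection{Escape bounds}
An {\it excursion} from $F$ is a path of positive length whose ends are in $F$ and whose other symbols are not. Let $R_j(F)$ be the sum of $\ow$ over the excursions of length $j$, and put $R_0(F)=1$. By \eqref{Qbound} these sums are finite.

For $0\leq s\leq t\leq n$, let $B_{s,t}$ be the set of $x$ for which $s$ is the least and $t$ the greatest $i\in[0,n]$ with $x_i\in F$. Let $B_\emptyset$ be the set of $x$ for which there is no such $i$. We call $\kappa\in\mathbb R$ an {\it escape bound} if for every sufficiently large $N$ the set $F=F_N$ satisfies
\begin{gather}
R_j(F)\leq Ce^{\kappa j}\quad(j\geq0),\label{E1}\\
m_n(B_\emptyset)\leq e^{\kappa n+o(n)},\qquad m_n(B_{s,t}\cap\sigma^{-s}[v])\leq e^{\kappa(n-t+s)+o(n)}\,\ow(v).\label{E2}
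\end{gather}
The last estimate is to be uniform in $s$, $t$ and $v\in W^{t-s}(F)$. The constants may depend on $N$.

Let $E\in[-\infty,0]$ be the left side of (iii) in case (G), and of (iii$'$) in case (W).

\begin{lemma}\label{escape}
Every $\kappa>E$ is an escape bound. Under the hypotheses of Theorem C, so is every $\kappa>P_\infty(\phi)$.
\end{lemma}

\begin{proof}
{\it Step 1. (Empirical means).}
Put $q_j=m\{x\colon x_i\notin F\text{ for }0<i<j\}$. We show that \eqref{E1} and \eqref{E2} hold whenever $\limsup(1/j)\log q_j<\kappa$. This proves the first assertion in (G).

By \eqref{gibbs}, $R_j(F)\leq Cc_jq_j$, and clearly $m(B_\emptyset)\leq q_n$. The set $B_{s,t}\cap\sigma^{-s}[v]$ is a union of cylinders $[wvw']$ with $|w|=s$ and $|w'|=n-t$. Here $w$ meets $F$ only at its last symbol, and $w'$ only at its first. Three applications of \eqref{gibbs} give
\[
m[wvw']\leq\frac{c_nc_sc_{n-t}}{\beta(v_0)\alpha(v_{t-s})}\,m[w]\,\ow(v)\,m[w'].
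\]
Summing over $w$ and $w'$ gives the bound $e^{o(n)}q_sq_{n-t}\,\ow(v)$, as required.
\smallskip

\noindent{\it Step 2. (Weighted points).}
Let $E<\kappa'<\kappa$. For large $N$ the set $F=F_N$ contains $a$ and $a'$, and there is $\epsilon>0$ such that
\begin{equation}\label{rare}
m_n\{x\colon\delta_x^n[F]<\epsilon\}\leq e^{\kappa'n}\quad\text{for large }n.
\end{equation}
This bounds $m_n(B_\emptyset)$. Choose $\ell$ such that any two symbols in $F$ are joined by a path of length $\ell$, and $Z_j<\infty$ for $j\geq\ell$. Extend each excursion $w$ of length $j$ by $\ell$ steps on both sides to a path from $a$ to $a'$. We obtain distinct points $x\in A_{j+2\ell}$ with $e^{S_{j+2\ell}\phi(x)}\geq\uw(w)/C$, and for large $j$ they lie in the set in \eqref{rare} with $n=j+2\ell$. Hence $R_j(F)\leq Ce^{\gamma_j}Z_{j+2\ell}e^{\kappa'j}$ for large $j$, and \eqref{E1} follows.

It remains to bound $Z_nm_n(B_{s,t}\cap\sigma^{-s}[v])$. For pinned sequences only $s=0$, $t=n$ occurs, and the bound is $\ow(v)$. For $A_n=\Per_n$, the path $x_t\cdots x_{n+s}$ is an excursion or has length zero, so the bound is $\ow(v)R_{n-t+s}(F)$. For $A_n=\sigma^{-n}y$ only $t=n$ occurs. Consider the paths of length $s$ which meet $F$ only at their last symbol. Extending them by $\ell$ steps to $y_0$ and using \eqref{rare} as before, we see that their total weight $\ow$ is at most $Ce^{\kappa s}$. So the bound is $Ce^{\kappa s}\ow(v)$. In each case \eqref{E2} follows.
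\smallskip

\noindent{\it Step 3. (Excursions and the pressure at infinity).}
Assume the hypotheses of Theorem C, and put $\chi(F)=\limsup(1/j)\log R_j(F)$. We claim that
\begin{equation}\label{chi}
\limsup_{N\to\infty}\chi(F_N)\leq P_\infty(\phi).
\end{equation}
Suppose $\chi(F_N)>\kappa'$ for infinitely many $N$, and fix such an $N\geq1$. For arbitrarily large $j$ there is a finite set of excursions of length $j$, with common ends, whose total weight $\uw$ is at least $e^{\kappa'j-o(j)}$. Close them up by one connecting path of bounded length. This gives a set $\mathcal L$ of loops at one symbol, of common length $n=j+O(1)$.

Concatenate loops of $\mathcal L$ chosen independently with probabilities proportional to $\uw$. The resulting measure is $\sigma^n$-invariant; let $\mu_N$ be the average of its first $n$ shifts. It is carried by finitely many cylinders $[bc]$, so $\mu_N\in\M_\phi(\sigma)$. The $\sigma^n$-invariant measure is Bernoulli, and a direct computation gives
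\[
h(\mu_N)+\int\phi\,d\mu_N\geq\frac1n\log\sum_{w\in\mathcal L}\uw(w).
\]
For $j$ large enough, the right side is at least $\kappa'-1/N$ and $\mu_N[F_N]\leq1/N$. Hence $P_\infty(\phi)\geq\kappa'$, which proves \eqref{chi}.

For pinned sequences \eqref{E2} holds trivially, and \eqref{chi} gives \eqref{E1} for all $\kappa>P_\infty(\phi)$.
\smallskip

\noindent{\it Step 4. (Invariant states).}
By Step 1 and \eqref{chi}, it suffices to show that $\limsup(1/j)\log q_j\leq\chi(F)$ when $m$ is invariant and $X$ is transitive. We may assume $\chi(F)<0$.

Let $Y$ be the set of points whose orbits never enter $[F]$. Suppose $m(Y\cap[b])>0$ for some $b$. Poincar\'e recurrence gives $\sum_jm(Y\cap[b]\cap\sigma^{-j}[b])=\infty$. By \eqref{gibbs}, the total weight of the loops at $b$ of length $j$ avoiding $F$ then has upper exponential growth rate at least $0$. Attaching shortest paths from $F$ to $b$ and from $b$ to $F$ turns these loops into excursions. This contradicts $\chi(F)<0$, so $m(Y)=0$.

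By invariance, recurrence and \eqref{gibbs},
\[
m\{x_0,\ldots,x_{i-1}\notin F,\ x_i\in F\}=m\{x_0\in F,\ x_1,\ldots,x_i\notin F\}\leq C\sum_{l>i}c_lR_l(F).
\]
Summing over $i\geq j-1$ yields $q_j\leq C\sum_{l\geq j}l\,c_lR_l(F)$, which gives the required bound.
\end{proof}

\subsection{Exponential moments}
For local $\psi$ put $\Lambda(\psi)=\limsup(1/n)\log\int e^{S_n\psi}dm_n$. Chebyshev's inequality gives
\begin{equation}\label{cheb}
\os(\nu)\leq\Lambda(\psi)-\int\psi\,d\nu\qquad(\nu\in\MO).
\end{equation}

\begin{lemma}\label{moment}
If $F$ and $\kappa$ satisfy \eqref{E2} and $\psi$ has scope $(F,r)$, then
\[
\Lambda(\psi)\leq\max\{P_F(\psi),\ \kappa+\psi(\binf)\}.
\]
\end{lemma}

\begin{proof}
Put $c=\psi(\binf)$. We have $\psi(\sigma^ix)=c$ whenever $x_i,\ldots,x_{i+r}\notin F$. So $S_n\psi\leq cn+C$ on $B_\emptyset$, and $S_n\psi\leq c(n-t+s)+S_{t-s}\psi\circ\sigma^s+C$ on $B_{s,t}$. Also, $S_{t-s}\psi$ oscillates by at most $C$ on $[v]$ for $v\in W^{t-s}$. Summing \eqref{E2} gives
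\[
\int e^{S_n\psi}dm_n\leq e^{o(n)}\Bigl(e^{(\kappa+c)n}+\sum_{0\leq s\leq t\leq n}e^{(\kappa+c)(n-t+s)}Q_{t-s}(F,\psi)\Bigr).
\]
The lemma follows, since all the $Q_j(F,\psi)$ are finite.
\end{proof}

\subsection{Key upper bound}

\begin{prop}\label{upper}
Let $\kappa$ be an escape bound. If $\nu=\lambda\mu+(1-\lambda)\delta_\binf$, where $\lambda=0$, or $0<\lambda\leq1$ and $\mu\in\M$ is invariant, then
\[
\os(\nu)\leq-\lambda I(\mu)+(1-\lambda)\kappa .
\]
For all other $\nu\in\MO$ we have $\os(\nu)=-\infty$.
\end{prop}

\begin{proof}
{\it Step 1. (Excluded measures).}
For $\psi\in C(\Omega)$ we have $|\int(\psi-\psi\circ\sigma)d\delta_x^n|\leq2\|\psi\|/n$. So $\os(\nu)=-\infty$ if $\nu$ is not invariant. The same holds if $\nu$ charges a transition $bc$ with $A_{bc}=0$, or two symbols of $S$ neither of which leads to the other, since no $\delta_x^n$ with $x\in X$ does so.

Suppose next that $\tau=\nu\{x_0=b,\ x_1=\infty\}>0$ for some $b\in S$. Given $t>0$, choose $N$ with $\sum_{c>N}p(bc)\leq e^{-t}$, and put $g=t\one_{\{x_0=b,\,x_1>N\}}-\log2$. Lemma \ref{tilt} applies to $g$ with $k=1$. By Lemma \ref{moment}, $\Lambda(g)\leq\max\{\gamma_1,\kappa\}$. So \eqref{cheb} gives $\os(\nu)\leq\max\{\gamma_1,\kappa\}+\log2-t\tau$, and $t$ is arbitrary.

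If $\nu$ is invariant and there is no such $b$, then invariance gives $\nu\{x_0=\infty,\ x_1\in S\}=0$ as well. Then almost every sequence either equals $\binf$ or does not contain the symbol $\infty$. We are left with $\nu$ of the stated form, with $\mu$ ordered if $\lambda>0$.
\smallskip

\noindent{\it Step 2. (Choice of a test function).}
Let $\psi$ be local with $P(\phi+\psi)\leq0$, and let $\epsilon>0$. If $\lambda=0$, take $\psi=0$ and ignore all terms involving $\mu$. Put $c=\psi(\binf)$ and $d=-\kappa-c$. Choose $F=F_N$ so large that \eqref{E1} and \eqref{E2} hold, $\psi$ has a scope $(F,r)$, and $|d|(1-\mu[F])<\epsilon$. For $M\geq r$ put
\[
G_M=\{x\in\Omega\colon x_0,\ldots,x_M\notin F\},\qquad\psi_M=\psi+d\one_{G_M}.
\]
Then $\psi_M$ has scope $(F,M)$, and $\psi_M(\binf)=-\kappa$. By Lemma \ref{moment} and \eqref{cheb},
\[
\os(\nu)\leq\max\{P_F(\psi_M),0\}-\lambda\int\psi\,d\mu+\epsilon+(1-\lambda)\kappa .
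\]
In view of \eqref{rate}, it suffices to prove that $\limsup_{M\to\infty}P_F(\psi_M)\leq\epsilon$. This is clear if $d\leq0$, so assume $d>0$.
\smallskip

\noindent{\it Step 3. (Long excursions).}
Write $v\in W^n(F)$ as $v^0w^1v^1\cdots w^jv^j$, where $w^1,\ldots,w^j$ are all the excursions in $v$ of length greater than $M$. Then $j\leq n/M$, and each $v^i$ has both ends in $F$. On $[v]$ we have $S_n\one_{G_M}\leq\sum_i|w^i|$. Hence
\[
\ow_{\psi_M}(v)\leq\prod_{i=0}^j\ow_\psi(v^i)\prod_{i=1}^j\ow_\psi(w^i)e^{d|w^i|}.
\]
For an excursion $w$ we have $S_{|w|}\psi\leq c|w|+2(r+1)\|\psi\|$ on $[w]$. By \eqref{E1} and $\kappa+c+d=0$, the sum of $\ow_\psi(w)e^{d|w|}$ over the excursions of any given length is at most $C$. Since $P_F(\psi)\leq0$, we also have $Q_l(F,\psi)\leq Ce^{\epsilon l}$ for all $l\geq0$. Here $C\geq1$ does not depend on $M$. The starting and ending times of the $w^i$ can be chosen in at most $\binom nj^2$ ways. Therefore
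\[
Q_n(F,\psi_M)\leq e^{\epsilon n}\sum_{j\leq n/M}\binom nj^2C^{2j+1}.
\]
The exponential growth rate in $n$ of the last sum tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{The weak LDP and the rate function}
Escape bounds exist by Lemma \ref{escape}. Taking $\lambda=1$ in Proposition \ref{upper} gives $\os\leq-I$ on $\M$. Together with \eqref{low}, this shows that for every normalized sequence
\begin{equation}\label{weak}
\us=\os=-I\quad\text{on }\M,
\end{equation}
and that $I(\mu)=\lim_kH_k(\mu)/k$ for all invariant ordered $\mu$. Lemma \ref{entropy} now gives \eqref{free}. Note that in (W) the function $I$ is the same for the four sequences, and the pinned ones are always normalized.

\section{Necessity and end of the proofs}

\subsection{The LDP forces a good rate function}

\begin{prop}\label{good}
Assume that $X$ is transitive, or that we are in {\rm(G)} and the set of periodic points is $m$-null. If $\{\theta_n\}$ satisfies the LDP on $\M$, then its rate function is $I$, and $I$ is good.
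\end{prop}

\begin{proof}
The sequence is normalized by Lemma \ref{normal}, so the rate function is $I$ by (F2) and \eqref{weak}. If $\sigma^nx\neq x$, then $\delta_x^n$ is not invariant and $I(\delta_x^n)=\infty$. If $\sigma^nx=x$, then $\delta_x^n$ has zero entropy and \eqref{free} applies. In both cases
\begin{equation}\label{single}
I(\delta_x^n)\geq-\frac1nS_n\phi(x).
\end{equation}

Suppose $I$ is not good. Then there are $L>0$ and measures $\mu_j$ with $I(\mu_j)<L$ such that no subsequence converges in $\M$. Let $\mathcal U_j$ be the open ball of radius $1/j$ about $\mu_j$, for a metric on $\MO$. We use the following observation.
\begin{itemize}
\item[($*$)] Let $\mathcal K_j\subset\M$ be compact sets such that each $\nu\in\mathcal K_j$ satisfies $\nu\geq\mu'/2$ for some $\mu'\in\mathcal U_j\cap\M$. Then the union of any subfamily of the $\mathcal K_j$ is closed in $\M$.
\end{itemize}
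Indeed, otherwise some $\nu_i\in\mathcal K_{j_i}$ with $j_i\to\infty$ would converge in $\M$. By Prohorov's theorem the $\nu_i$, and hence the corresponding $\mu'_i$, would be tight. A subsequence of $\{\mu'_i\}$, and thus of $\{\mu_{j_i}\}$, would then converge in $\M$.
\smallskip

\noindent{\it Case 1. (Periodic points are $m$-null).}
By \eqref{weak} and inner regularity, there are $n_j\to\infty$ and compact subsets of $\{x\colon\delta_x^{n_j}\in\mathcal U_j\}$ which contain no periodic point and have $m$-measure at least $e^{-Ln_j}$. Let $\mathcal K_j$ be their images under $x\mapsto\delta_x^{n_j}$. By ($*$), $\mathcal K=\bigcup_j\mathcal K_j$ is closed. We have $I=\infty$ on $\mathcal K$, whereas $\theta_{n_j}(\mathcal K)\geq e^{-Ln_j}$. This contradicts the upper bound.
\smallskip

\noindent{\it Case 2. ($X$ is transitive).}
In (G) put $a=0$. Since $S$ is infinite, there are two loops at $a$ of which the second contains a symbol missing from the first. Taking powers, we get two distinct loops at $a$ of the same length $l$. Their $i$-fold concatenations are $2^i$ distinct loops, on which $|\log\uw|\leq Ci$ by \eqref{mult}. So there is a set $\mathcal L_i$ of at least $2^i/(2Ci+1)$ of them on which $\uw$ varies by a factor of at most $e$. Neither $l$ nor $C$ depends on $j$. Put $h_0=(\log2)/(2l)$.

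Fix $j$. For large $i$, let $\mathcal V_{il}$ be given by Proposition \ref{lower} for $\mu_j$, $\mathcal U_j$ and $L$, with first symbol $a$ and, in (W), last symbol $a'$. Put $n=2il$ and
\[
Y=\bigcup_{w\in\mathcal L_i,\ v\in\mathcal V_{il}}[wv],\qquad t=\frac1n\log\Bigl(\sum_{w\in\mathcal L_i}\uw(w)\sum_{v\in\mathcal V_{il}}\uw(v)\Bigr).
\]
Then $t\geq-C-L$. By \eqref{transfer}, $m_n(Y)\geq e^{nt-o(n)}$ as $i\to\infty$. For $x\in[wv]\subset Y$,
\[
e^{S_n\phi(x)}\leq e^{2\gamma_n}\uw(w)\uw(v)\leq\frac{e^{2\gamma_n+1}e^{nt}}{\#\mathcal L_i}\leq e^{n(t-h_0)+o(n)}.
\]
Moreover $\delta_x^n\geq\frac12\delta^{il}_{\sigma^{il}x}$, and $\delta^{il}_{\sigma^{il}x}\in\mathcal U_j$.

Now choose $i=i_j\geq j$ large, and write $n_j$, $t_j$ for the corresponding $n$, $t$. Take a compact subset of $Y$ with at least half its measure, and let $\mathcal K_j$ be its image under $x\mapsto\delta_x^{n_j}$. Using \eqref{single}, we can arrange that
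\[
\frac1{n_j}\log\theta_{n_j}(\mathcal K_j)\geq t_j-\frac1j,\qquad\inf_{\mathcal K_j}I\geq-t_j+h_0-\frac1j .
\]
The first inequality gives $t_j\leq1$, so a subsequence of $\{t_j\}$ converges to some $t_*\in\mathbb R$. Let $\mathcal K$ be the union of the $\mathcal K_j$ over a sufficiently late tail of this subsequence. It is closed by ($*$), and
\[
\limsup_{n\to\infty}\frac1n\log\theta_n(\mathcal K)\geq t_*>t_*-\frac{h_0}2\geq-\inf_{\mathcal K}I .
\]
This again contradicts the upper bound.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proofs of Theorems A and B]
The weak LDP in Theorem A follows from \eqref{weak} and (F1).

Assume (iii) or (iii$'$), that is, $E=-\infty$. The sequence is normalized by Lemma \ref{normal}, and every real number is an escape bound by Lemma \ref{escape}. Proposition \ref{upper} gives $\os=-\infty$ outside $\M$. By \eqref{weak}, (F1) and compactness, the LDP holds on $\MO$, with a rate function equal to $I$ on $\M$ and to $\infty$ elsewhere. Its sublevel sets are compact and lie in $\M$. Open and closed subsets of $\M$ are traces of open and closed subsets of $\MO$, and $\theta_n(\M)=1$. Hence (i) holds.

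By (F3), (i) implies (ii). Assume (ii). For each $L$ the corresponding compact set is tight, so it lies in $\{\mu\colon\mu[F_N]\geq1/2\}$ for some $N$. Hence
\begin{equation}\label{half}
\lim_{N\to\infty}\limsup_{n\to\infty}\frac1n\log\theta_n\{\mu\colon\mu[F_N]<1/2\}=-\infty,
\end{equation}
and so $E=-\infty$. Finally, (i) implies (iv), and the converse is Proposition \ref{good}.
\end{proof}

\begin{proof}[Proof of Theorem C]
We saw in \S2.1 that $P=P(\phi)$ and that the sequence is normalized. Lemma \ref{escape} and Proposition \ref{upper} give $\os\leq-J$. Since $X$ is transitive, $I$ is a supremum of affine functions on the invariant measures. So $I$ is convex, and hence so is $J$.

We show that $\us(\nu)\geq-J(\nu)$. By \eqref{weak}, we may assume that $\nu=\lambda\mu+(1-\lambda)\delta_\binf$ with $\lambda<1$ and $J(\nu)<\infty$. Given $\epsilon>0$, the definition of $P_\infty(\phi)$ and \eqref{free} provide invariant measures $\mu_j\in\M$ with $\mu_j[b]\to0$ for all $b$ and $I(\mu_j)\leq-P_\infty(\phi)+\epsilon$. By invariance, $\mu_j\to\delta_\binf$ in $\MO$. So any open neighborhood of $\nu$ contains $\nu_j=\lambda\mu+(1-\lambda)\mu_j$ for large $j$. By \eqref{weak} and convexity, $\us(\nu_j)=-I(\nu_j)\geq-J(\nu)-\epsilon$. Hence $\us(\nu)\geq-J(\nu)$, and (b) follows from (F1) and the compactness of $\MO$.

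If $P_\infty(\phi)=-\infty$, then $J=\infty$ outside $\M$, and the LDP on $\M$ follows as in the previous proof. If $P_\infty(\phi)>-\infty$, then the measures $\mu_j$ above show that $I$ is not good. By Proposition \ref{good}, the LDP on $\M$ fails. This proves (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The Gibbs property gives $m[x_0\cdots x_n]\leq\prod_{i=0}^n(Cm[x_i])$. So the measure in (iii) is at most $C^{n+1}(1-m[F_N])^n$. Thus (iii) holds, and Theorem A applies.

Let $X$ be mixing. The LDP gives $\inf I=0$. The constant function $P-P(\phi)\geq0$ is allowed in \eqref{rate}, so $P(\phi)=P=0$. For $x\in A_n$ we have $e^{S_n\phi(x)}\leq Cm[x_0\cdots x_{n-1}]$, and these cylinders are distinct for distinct $x$. Hence $Z_n\leq C$, and $\theta_n\{\mu[F]<1/2\}\leq e^{o(n)}\xi_n\{\mu[F]<1/2\}$. Now \eqref{half} for $\{\xi_n\}$ gives (iii$'$), and Theorem B applies.
\end{proof}

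\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem C(b) and the contraction principle, the images of $\xi_n$ and of $\eta_{a,n}$ under $\nu\mapsto\int\psi\,d\nu$ satisfy the LDP with the same convex good rate function. By \cite[Theorem 4.5.10]{DZ98}, it is the Legendre transform of
\[
t\mapsto\lim_{n\to\infty}\frac1n\log\frac1{Z_n}\sum_{x\in[a]\cap\Per_n}e^{S_n(\phi+t\psi)(x)}.
\]
Since $\phi+t\psi$ is tempered, this limit equals $P(\phi+t\psi)-P(\phi)$, as in \S2.1.
\end{proof}

\subsection{Examples}\label{examples}

\noindent{\it 1. A Gibbs state without finite irreducibility.}
Allow the transitions $b\to0$ and $b\to b+1$, and put $\pi_b=2^{-b-1}$. Consider the chain with initial law $\pi$ which moves from $b$ to $c\in\{0,b+1\}$ with probability $\pi_c/(\pi_0+\pi_{b+1})$. Its law is a Gibbs state in the sense of Bowen for $\phi(x)=\log\bigl(\pi_{x_0}/(\pi_0+\pi_{x_0+1})\bigr)$. The shift is mixing. It is not finitely irreducible, because $b+1$ can only be entered from $b$. Corollary \ref{cor1} applies.
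\smallskip

\noindent{\it 2. The renewal shift.}
Consider the stationary chain which jumps from $0$ to $b\geq0$ with probability $p_b>0$, where $\sum bp_b<\infty$, and moves from $b\geq1$ to $b-1$. The measure in (iii) equals $m[0]\sum_{b\geq N+n}(b-N-n+1)p_b$. So the LDP on $\M$ holds if and only if $(1/b)\log p_b\to-\infty$. For $p_b=2^{-b-1}$ it fails for every rate function, although return times have exponential tails.
\smallskip

\noindent{\it 3. Invariance is needed in Theorem C.}
In Example 2 let $p_b$ be proportional to $e^{-b^2}$. The stationary chain satisfies the LDP, so $P_\infty(\phi)=-\infty$. Now start the chain from a law proportional to $e^{-b}$ when $b$ is a factorial, and to $e^{-b^2}$ otherwise. Condition (iii) fails, and with it the LDP on $\M$.

At the times $n=k!$, the event $x_0=k!$ shows that $\os(\delta_\binf)\geq-1$. At the times $n=k!\lceil\sqrt k\,\rceil$, the event $x_0>k!$ has superexponentially small probability. On its complement the chain reaches $0$ within $o(n)$ steps, and then behaves like the stationary chain conditioned on $[0]$. So \eqref{half} for the stationary chain gives $\us(\delta_\binf)=-\infty$. By (F2), the LDP fails on $\MO$ too.
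\smallskip

\noindent{\it 4. The assumption for (iv) is needed in Theorem A.}
Let $A$ be the identity matrix and $m$ any fully supported probability measure. Then $\xi_n$ does not depend on $n$. It satisfies the LDP with the rate function which is $0$ on the Dirac measures and $\infty$ elsewhere, but it is not exponentially tight.
\smallskip

Finally, for transitive $X$, formula \eqref{free} shows that $h(\mu)+\int\phi\,d\mu$ is upper semi-continuous on $\M_\phi(\sigma)$. The closing remark in the arXiv version of \cite{Tak19} asserts the opposite for the full shift. The sequence given there shows only that the entropy is not upper semi-continuous: along it, the excess entropy is offset by a loss in $\int\phi\,d\mu$.

\end{document}
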